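# Complete classification of spin-orbit-coupled spin-1 gap solitons in a deep optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the fundamental gap solitons of a Raman-coupled spin-1 condensate in a deep optical lattice, starting from the continuum Gross-Pitaevskii equations. There are seven families: one of odd spin-dependent parity, four of even parity, and two that break the symmetry. We obtain their existence thresholds and Bogoliubov frequencies explicitly and prove that no other fundamental soliton exists. The gap above the three lowest bands holds exactly three, five or seven of them, and symmetry breaking also occurs at a large effective quadratic Zeeman shift. Every finite arrangement of these solitons gives higher-order modes. For weak Raman coupling, detuning and spin exchange, we obtain a local version of the count at any lattice depth.

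## I. INTRODUCTION

A repulsive nonlinearity can hold a wave packet together if its frequency lies in a gap of a periodic medium. Such gap solitons have been observed in Bose-Einstein condensates (BECs) [1]. Internal states add structure to them, as studies of spinor BECs [2] and of two-component spin-orbit-coupled BECs [3,4] have shown.

For the experimentally realized spin-1 spin-orbit coupling [5], Yang and Zhang [6] computed gap solitons numerically. At a large effective quadratic Zeeman shift they found two families of opposite spin-dependent parity. At zero shift they found a polar-like type and a symmetry-breaking type. All appeared stable except close to a band edge. Related numerical work treats three-leg flux ladders [7] and spin-1 BECs in moiré lattices [8].

Rigorous results cover the existence of scalar gap solitons [9], their tight-binding limit [10,11], and spin-1 states in free space [12]. To our knowledge, the number of fundamental solitons in the model of Ref. [6] has not been determined.

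In this paper, we determine this number in a deep lattice, together with the stability of each soliton. Three conclusions go beyond Ref. [6].

- There are seven families, and this list is complete. The gap in which two solitons were reported holds at least three.
- Symmetry breaking occurs at large as well as zero effective quadratic Zeeman shift, and for either sign of the spin exchange.
- Whenever the symmetry-breaking solitons exist, a symmetric soliton is unstable.

We use the anticontinuum idea of MacKay and Aubry [13] and the Krein signature [14]. The new steps are a reduction that remains valid for large spin-orbit and Raman couplings, and the full solution of the resulting spinor problem.

Section II defines the model and Sec. III treats its linear spectrum. Sections IV and V give the classification and the stability. Section VI applies them to the two cases of Ref. [6], Sec. VII treats arbitrary depth, and Sec. VIII concludes.

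## II. MODEL

In the dimensionless units of Ref. [6], the equations are $i\partial_t\psi=H\psi+\mathcal N(\psi)$, with

$$
H=-\tfrac12D^2+\delta F_z^2+\sqrt2\,\Omega F_x-\tfrac V2\cos2x,\qquad D=\partial_x-i\gamma F_z. \tag{1}
$$

Here $\gamma\ge0$ is the spin-orbit strength, $\Omega$ the Raman coupling and $\delta$ the detuning. The effective quadratic Zeeman shift is $\epsilon=\delta+\gamma^2/2$.

We use the components $(\psi_o,\psi_e,\psi_0)$, where $\psi_{o,e}=(\psi_1\mp\psi_{-1})/\sqrt2$. With $\Sigma=\mathrm{diag}(1,-1,1)$,

$$
\mathcal N(\psi)=(1+\eta)|\psi|^2\psi-\eta S\,\Sigma\psi^*,\qquad S=\psi^T\Sigma\psi=\psi_0^2-2\psi_1\psi_{-1}. \tag{2}
$$

This is the standard rotation-invariant interaction [15]. (Rotation invariance requires $-\eta|\psi_0|^2$ where Ref. [6] prints $-2\eta|\psi_0|^2$.) We fix $\eta>-1$ with $\eta\ne0$.

A soliton is a nonzero $H^1$ solution of $(H-\mu)\psi+\mathcal N(\psi)=0$, counted up to a global phase. The equation is invariant under the spin-dependent parity $(\mathcal O\psi)(x)=(-\psi_o,\psi_e,\psi_0)(-x)$.

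Put $\omega=\sqrt{2V}$ and $\beta=2/(\gamma^2+\omega)$, and define

$$
\begin{gathered}
h=\sqrt2\,\Omega e^{-\gamma^2/4\omega},\qquad q=\delta+\beta\Omega^2,\qquad \nu=\mu-E_*,\\
E_*=-\tfrac V2+\tfrac\omega2-\tfrac18+\delta-\beta\Omega^2 .
\end{gathered} \tag{3}
$$

The term $\beta\Omega^2$ is a Raman-induced quadratic shift, familiar from dressed spin-1 gases [16].

The *deep-lattice limit* means $V\to\infty$ with $\delta$ bounded and $h,q,\nu$ convergent. We denote the limits by the same letters and assume $hq\neq0$. Subject to this, $\gamma$ and $\Omega$ may depend on $V$ in any way. The symbol $o(1)$ refers to this limit, and $C,c>0$ are independent of $V$.

## III. LINEAR SPECTRUM

The three lowest bands collapse onto the eigenvalues of

$$
A=hF_x+q(F_z^2-1)=\begin{pmatrix}0&0&0\\0&0&h\\0&h&-q\end{pmatrix}.
$$

These are $a_-<0<a_+$, with $a_\pm=-q/2\pm\sqrt{q^2/4+h^2}$.

Let $w$ be $e^{-\omega x^2/2}$ times a fixed smooth even cutoff, normalized in $L^2$. The cutoff equals one near $0$ and is supported inside $|x|<\pi/2$. Define an isometry from $\ell^2(\mathbb Z;\mathbb C^3)$ into $L^2$ by

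$$
(Wz)(x)=\sum_j e^{i\gamma(x-j\pi)F_z}z_j\,w(x-j\pi),
$$

and let $A$ act site by site. Write $\tilde H=H-E_*$. We use the norms $\|u\|_1^2=\omega\|u\|^2+\|Du\|^2$ and $\|u\|_X=\omega^{-1/2}\|u\|_1$, and the dual $\|\cdot\|_{-1}$ of the first.

**Lemma.** *For large $V$ we have $\tilde H\ge-C$. Uniformly for $\xi$ in compact sets avoiding $a_-,0,a_+$,*

$$
\|(\tilde H-\xi)^{-1}-W(A-\xi)^{-1}W^\dagger\|_{L^2\to X}\to0 . \tag{4}
$$

In particular, $\mu$ lies in a gap for large $V$ when $\nu>a_-$ and $\nu\ne0,a_+$.

*Proof.* Set $b=\beta\Omega^2$, which is bounded, and $\vartheta=\gamma^2/\omega$. Since $h^2=b\omega(1+\vartheta)e^{-\vartheta/2}$ has a nonzero limit,

$$
\Omega^2=O(\omega\ln\omega),\qquad \beta\Omega\to0,\qquad \frac b{1+\vartheta}\to0. \tag{5}
$$

For the last statement, consider $\vartheta\le\ln\omega$ and $\vartheta>\ln\omega$ separately.

Different cells contribute to $W$ with disjoint supports, so we may compute in the central cell. Removing the factor $e^{i\gamma xF_z}$ turns $\tilde H$ into $H_0+R+\delta(F_z^2-1)+b$, where

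$$
H_0=-\tfrac12\partial_x^2+V\sin^2x-\tfrac\omega2+\tfrac18,\qquad R=\sqrt2\,\Omega\, e^{-i\gamma xF_z}F_xe^{i\gamma xF_z}.
$$

The nonzero entries of $R$ in the $F_z$ basis are $\Omega e^{\pm i\gamma x}$. Gaussian integrals give $\|H_0w\|=O(1)$, $\langle w,H_0w\rangle=o(1)$, and

$$
\int w^2R=hF_x+o(1),\qquad \beta\int w^2R^2=b(2-F_z^2)+o(1).
$$

By the asymptotics of the Mathieu characteristic values [17], the two lowest Neumann eigenvalues of $H_0$ on a cell are $O(1)$ and $\omega+O(1)$. Thus $w$ is within $O(1/\omega)$ of the ground state, and $H_0\ge\omega/2$ on functions orthogonal to $w$. Combining this with $H_0\ge-\frac12\partial_x^2-\omega/2$ and $\Omega=o(\omega)$ gives

$$
\mathrm{Re}\,\langle v,(\tilde H-\xi)v\rangle\ge c\|v\|_1^2\qquad\text{for }v\perp\operatorname{Ran}W. \tag{6}
$$

Next, define $W_1$ by replacing $w$ with $(1-\beta R)w$ in every cell. Since $\beta\|Rw\|_1\le C\sqrt b$, we have $\|W_1-W\|_{\ell^2\to X}\to0$. Using $R''=-\gamma^2R$,

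$$
\rho:=\beta H_0Rw-Rw=-\beta\left(\tfrac\omega2Rw+R'w'-RH_0w\right).
$$

For $f$ supported inside a cell,

$$
\|e^{\pm i\gamma x}f\|_{-1}\le C\sqrt\beta\,(\|f\|+\omega^{-1/2}\|f'\|).
$$

This is immediate for $\gamma^2\le\omega$ and follows from one integration by parts otherwise. Hence, by (5),

$$
\|\rho\|_{-1}\le C\sqrt{b/(1+\vartheta)}+C\beta\Omega\to0 .
$$

Now $\tilde H(1-\beta R)w$ equals $-\rho$ plus terms bounded in $L^2$. Therefore

$$
|\langle v,(\tilde H-\xi)W_1z\rangle|\le o(1)\|v\|_1\|z\|\qquad\text{for }v\perp\operatorname{Ran}W. \tag{7}
$$

In $W_1^\dagger\tilde HW_1$, the terms linear in $\beta R$ give $-2\beta\int w^2R^2+o(1)$. The quadratic term gives $\beta\int w^2R^2+o(1)$, by the estimate on $\rho$. Thus

$$
W_1^\dagger\tilde HW_1=hF_x+\delta(F_z^2-1)+b-b(2-F_z^2)+o(1)=A+o(1). \tag{8}
$$

Any $u\in H^1$ splits as $W_1z+v$ with $v\perp\operatorname{Ran}W$ and $\|z\|\le C\|u\|$. Equations (6)–(8) then give $\tilde H\ge-C$.

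If $(\tilde H-\xi)u=f$, testing with $v$ gives $\|v\|_1=o(1)(\|f\|+\|z\|)$. Testing with $\operatorname{Ran}W_1$ gives $(A-\xi)z=W^\dagger f+o(1)(\|f\|+\|z\|)$. As $\tilde H$ is self-adjoint, these estimates prove invertibility and (4). ∎

## IV. GAP SOLITONS IN A DEEP LATTICE

### A. The seven families

Introduce

$$
r=\frac hq,\qquad m=\nu+\frac q2,\qquad y=-r^2-\frac{2\eta\,(\nu-h^2/2q)}{(1+\eta)q},
$$

$$
m_*=\frac1{|\eta|}\left[\left(\frac{(1+\eta)|q|}2\right)^{2/3}+|h|^{2/3}\right]^{3/2}.
$$

The formula for $m_*$ is an astroid, as in the Stoner-Wohlfarth model [18]. The solitons are labeled by the following spinors $z=(z_o,z_e,z_0)$, with $U=|z|^2$.

**Odd family $P$.** This is $z=(\sqrt\nu,0,0)$, for $\nu>0$.

**Even families.** These are $z=\sqrt U\,(0,\sin\frac\alpha2,\cos\frac\alpha2)$, where

$$
(U-m)\cos\alpha=\frac q2,\qquad \kappa\sin\alpha=h,\qquad \kappa=m-(1+\eta)U. \tag{9}
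$$

There is one for each positive root $U$ of

$$
\frac{q^2}{4(U-m)^2}+\frac{h^2}{[(1+\eta)U-m]^2}=1. \tag{10}
$$

The root $E_-$ exists for $\nu>a_-$, and the root $E_+$ for $\nu>a_+$. Two further roots $I_1,I_2$ exist for $m>m_*$.

**Symmetry-breaking families $B_\pm$.** These have

$$
z_e^2=-\frac{qy}{4\eta},\qquad z_o^2=-\frac{q\,[(1-r^2)y+2r^2]}{4\eta},\qquad z_0=rz_e. \tag{11}
$$

They exist when both squares are positive, and they differ in the sign of the magnetization $2z_oz_e$.

We exclude the finitely many thresholds at which $\nu\in\{a_-,0,a_+\}$, $m=m_*$, $y=0$ or $(1-r^2)y+2r^2=0$.

Let $g=\int w^4\sim\sqrt{\omega/2\pi}$. A *code* is a finitely supported sequence $(z_j)$ whose nonzero entries are listed spinors times phases. Let $U_{\min}$ and $U_{\max}$ be the extreme values of $U$ in the list, and fix $f_0$ with $U_{\max}/(U_{\max}+U_{\min})<f_0<1$. A soliton is *fundamental* if the central cell contains at least the fraction $f_0$ of its atoms.

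**Theorem 1.** *Let $\nu>a_-$ be away from the thresholds. For large $V$ the following hold, with errors measured in $X$.*

*(i) Each listed spinor gives exactly one fundamental soliton $\psi=g^{-1/2}(Wz+o(1))$, with $z$ placed at site $0$. There are no other fundamental solitons. The soliton $P$ is exactly odd, $E_\pm$ and $I_{1,2}$ are exactly even, and $\mathcal O$ exchanges $B_+$ and $B_-$.*

*(ii) Fix $n$. For any $n$ sites and any listed spinors on them, at least $n$ distinct solitons have this form with suitable phases.*

*(iii) Fix $f>0$. Every soliton with at least the fraction $f$ of its atoms in one cell has this form, for a code with a bounded number of occupied sites.*

For $\nu>a_+$ the number of fundamental solitons is therefore three, five or seven. If $|h|<|q|$, it is seven for all large $\nu$.

### B. Solution of the on-site problem

We first show that the list contains all nonzero solutions of

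$$
(A-\nu)z+\mathcal N(z)=0,\qquad z\in\mathbb C^3. \tag{12}
$$

Choose the phase of $z$ so that $S$ is real. Put $t=\eta S$ and $\lambda=\nu-(1+\eta)U$. Then (12) reads $M(t)\,\mathrm{Re}\,z=0$ and $M(-t)\,\mathrm{Im}\,z=0$, where

$$
M(t)=A-\lambda-t\Sigma=(-\lambda-t)\oplus\begin{pmatrix}t-\lambda&h\\h&-q-\lambda-t\end{pmatrix}.
$$

If $t=0$, then $z$ is an eigenvector of $A$ with $S=0$. No such eigenvector exists when $hq\ne0$. Hence $t\ne0$.

The $2\times2$ block has determinant $d(t)=(\lambda-t)(\lambda+t+q)-h^2$, and $d(t)-d(-t)=-2qt\neq0$. So at most one of $\mathrm{Re}\,z$ and $\mathrm{Im}\,z$ has an $(e,0)$ part. Replacing $z$ by $iz$ if necessary, we may assume that $\mathrm{Im}\,z$ has none.

If $\mathrm{Re}\,z$ has none either, we obtain $P$. Otherwise $d(t)=0$. This forces $\lambda\ne t$ and hence $\mathrm{Im}\,z=0$. Two cases remain.

*Case $z_o\neq0$.* Then $\lambda=-t$, and $d(t)=0$ gives $t=-h^2/2q$ and $z_0=rz_e$. It follows that $U=(\nu-h^2/2q)/(1+\eta)$ and $y=-r^2-2\eta U/q$. The identities $S=U-2z_e^2$ and $z_o^2=U-(1+r^2)z_e^2$ give (11). Conversely, (11) solves (12).

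*Case $z_o=0$.* Combine the two remaining equations with coefficients $(\cos\frac\alpha2,\sin\frac\alpha2)$ and $(\sin\frac\alpha2,-\cos\frac\alpha2)$. The result is (9), and hence (10). The left side of (10) has poles at $m$ and $m/(1+\eta)$, and it equals $(q^2/4+h^2)/m^2$ at $U=0$.

- To the right of both poles it decreases to zero. This gives one positive root, $E_-$, exactly when $\nu>a_-$.
- To the left of both poles it increases. This gives one positive root, $E_+$, exactly when $\nu>a_+$.
- Between the poles it is strictly convex, with minimum $m_*^2/m^2$. This gives two positive roots exactly when $m>m_*$.

### C. Nondegeneracy

Linearizing (12) at a real $z$ gives the following matrices for the real and imaginary perturbations, with $s=\Sigma z$:

$$
L_+=M(t)+2(1+\eta)zz^T-2\eta ss^T,\qquad L_-=M(-t)-2\eta ss^T .
$$

We have $L_-z=0$. Let $K_\pm$ be the compressions of $L_\pm$ to $z^\perp$. We show that $L_+$ and $K_-$ are invertible.

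*Family $P$.* Here $L_+=2\nu\oplus K_+$ and

$$
K_+=\begin{pmatrix}2\eta\nu&h\\h&-q\end{pmatrix},\qquad K_-=\begin{pmatrix}0&h\\h&2\eta\nu-q\end{pmatrix}. \tag{13}
$$

The only degeneracy is at $2q\eta\nu=-h^2$, which is the threshold $y=0$.

*Even families.* In the basis $(1,0,0)$, $(0,\cos\frac\alpha2,-\sin\frac\alpha2)$,

$$
\begin{aligned}
K_+&=\mathrm{diag}\big(-\lambda-t,\;-2\kappa-2\eta U\sin^2\alpha\big),\\
K_-&=\mathrm{diag}\big(t-\lambda,\;2(U-m)\big).
\end{aligned} \tag{14}
$$

The matrix $K_-$ is invertible because $d(t)=0$ and $q\ne0$. The odd entry $-\lambda-t$ of $L_+$ vanishes only when (11) holds with $z_o=0$, which is a threshold. The even block of $L_+$ is invertible exactly when the Jacobian of (9) in $(U,\alpha)$ is nonzero. This is the condition that the root of (10) is simple, and it holds for $m\ne m_*$.

*Families $B_\pm$.* Here $M(t)=-qvv^T$ with $v=(0,-r,1)\perp z$. The vectors $v,z,s$ are independent, so $L_+$ is invertible. Let $e$ be the projection of $(0,1,0)$ onto $z^\perp$. Then

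$$
K_+=-q\,[vv^T-2y\,ee^T],\qquad K_-=-q\,[vv^T+r^2-2(y+r^2)\,ee^T], \tag{15}
$$

with

$$
|v|^2=1+r^2,\qquad v\cdot e=-r,\qquad |e|^2=\frac{y+2r^2}{2(y+r^2)}.
$$

This gives $\det K_-=-q^2(y+r^2)=2q\eta U\ne0$.

### D. Proof of Theorem 1

Set $u=\sqrt g\,\psi$. The stationary equation becomes

$$
u+(\tilde H-\nu)^{-1}g^{-1}\mathcal N(u)=0. \tag{16}
$$

Since $\|u\|_\infty^2\le\sqrt\omega\,\|u\|_X^2$, the cubic map $g^{-1}\mathcal N:X\to L^2$ is bounded uniformly in $V$ on bounded sets, together with its derivatives. Rotation invariance gives the exact identity $W^\dagger g^{-1}\mathcal N(Wz)=(\mathcal N(z_j))_j$.

*Existence and local uniqueness.* Choose $n$ sites and listed spinors. Let $z^\theta$ be the code with phases $\theta_1,\dots,\theta_n$, and let $\chi_j$ be the part of $iWz^\theta$ in the $j$th occupied cell. We solve

$$
(\tilde H-\nu)u+g^{-1}\mathcal N(u)=\sum_j\ell_j\chi_j,\qquad \mathrm{Re}\,\langle\chi_j,u\rangle=0 \tag{17}
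$$

for $u$ and real multipliers $\ell_j$.

Apply $(\tilde H-\nu)^{-1}$ to the first equation. By (4), the system is $o(1)$-close in $C^1$ to the one obtained with $W(A-\nu)^{-1}W^\dagger$, which has the solution $(Wz^\theta,0)$.

The derivative of the latter system at this solution is block triangular. On the complement of $\operatorname{Ran}W$ it is the identity. At empty sites it is invertible because $A-\nu$ is. At occupied sites it is invertible by Sec. IV C, because the constraint removes the phase mode. These bounds are uniform in $V$, in $\theta$ and in the positions of the sites.

The contraction principle now gives a solution $u(\theta)=Wz^\theta+o(1)$ of (17). It is smooth in $\theta$ and unique in a ball of fixed radius.

Let $J(\theta)$ be the value at $u(\theta)$ of the action

$$
\langle u,(\tilde H-\nu)u\rangle+\frac1{2g}\int\big[(1+\eta)|u|^4-\eta|S|^2\big].
$$

Differentiating the constraints gives $\partial J/\partial\theta_j=2\ell_j(|z_j|^2+o(1))$. Hence the critical points of $J$ are solitons.

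By uniqueness, $J$ is invariant under a common shift of the phases. It is thus a smooth function on an $(n-1)$-torus, and it has at least $n$ critical points by the Lusternik-Schnirelmann theorem. This proves (ii).

For $n=1$, $J$ is constant. Any soliton close to $Wz$ satisfies the constraint after a phase change, so the soliton is locally unique. Applying $\mathcal O$ and using this uniqueness gives the stated symmetries.

*Completeness.* Let $u$ be a soliton as in (iii). Pair the equation with $u$, and use $|S|\le|u|^2$ and $\tilde H\ge-C$. We obtain

$$
g^{-1}\!\int|u|^4\le C\|u\|^2,\qquad \|Du\|^2+V\!\int\sin^2x\,|u|^2\le C\omega\|u\|^2 .
$$

By the second bound, an interval of length $C/\sqrt\omega$ contains the fraction $f/2$ of the atoms. The Cauchy-Schwarz inequality gives $\|u\|^4\le Cg^{-1}\int|u|^4\le C\|u\|^2$. Thus $\|u\|_X\le C$. Equation (16) also gives $\|u\|_X\ge c$.

By (4) and (16), $u=Wz+o(1)$ with $z=W^\dagger u$, and the residual of (12) tends to zero in $\ell^2$. By compactness, every $z_j$ is uniformly close to zero or to a listed spinor times a phase. The second possibility occurs at boundedly many sites. At the other sites, $|z_j|$ is at most a constant times its residual, because $A-\nu$ is invertible. This proves (iii).

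Finally, the choice of $f_0$ excludes codes with two or more occupied sites for a fundamental soliton. Local uniqueness completes (i). ∎

## V. STABILITY

At an occupied site, a perturbation $a+ib$ obeys $\dot a=L_-b$ and $\dot b=-L_+a$. Since $L_-$ maps into $z^\perp$, the squared frequencies are zero and the eigenvalues $\Lambda_1,\Lambda_2$ of $K_-K_+$.

For the even families, (9) gives $\lambda-t=\kappa(1+\cos\alpha)$ and $\lambda+t=\kappa(1-\cos\alpha)-q$. Then (14) yields

$$
\begin{aligned}
\Lambda_1&=h^2-q\kappa(1+\cos\alpha),\\
\Lambda_2&=4(m-U)\big[\kappa\cos^2\alpha+(m-U)\sin^2\alpha\big].
\end{aligned} \tag{18}
$$

For the other families, the numbers $\Lambda_{1,2}/q^2$ are the roots of $Y^2-\tau Y+\Delta=0$. Taking traces and determinants in (13) and (15) gives, with $p=\eta\nu/q$,

$$
\begin{array}{lll}
P:&\tau=1+2r^2-2p,&\Delta=r^2(r^2+2p),\\[2pt]
B_\pm:&\tau=y^2-2r^2y+1+3r^2,\quad&\Delta=y\,[(1-r^2)y+2r^2].
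\end{array} \tag{19}
$$

These numbers decide stability in the continuum equations.

**Theorem 2.** *Consider a fundamental soliton of Theorem 1, for large $V$. If $\Lambda_1$ or $\Lambda_2$ is negative or nonreal, the soliton has an exponentially growing mode. If both are positive and the five numbers*

$$
\Lambda_1,\quad\Lambda_2,\quad(\nu-a_-)^2,\quad\nu^2,\quad(\nu-a_+)^2
$$

*are distinct, its entire Bogoliubov spectrum is real.*

*Proof.* On $L^2\oplus L^2$ the Bogoliubov operator is $T=\sigma_3(\mathcal H+\mathcal B)$. Here $\mathcal H$ is the direct sum of $\tilde H-\nu$ and its complex conjugate, and $\mathcal B$ is a uniformly bounded self-adjoint multiplication operator.

Let $\mathcal W$ be the direct sum of $W$ and its conjugate. By Theorem 1, $\mathcal W^\dagger\mathcal B\mathcal W$ converges in norm to the on-site Hessian of the interaction. The limiting lattice operator $T_\infty$ has a finite spectrum. It consists of $0$ and $\pm\sqrt{\Lambda_{1,2}}$ from the occupied site, and $\pm(a_\pm-\nu)$ and $\pm\nu$ from the empty sites.

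Choose $C_0$ with $\mathcal H+C_0\ge1$, and put $G=(\mathcal H+C_0)^{-1}$. Then

$$
(T-\xi)^{-1}=[1+G(\mathcal B-C_0-\xi\sigma_3)]^{-1}G\sigma_3 .
$$

Inserting (4) for $G$ gives

$$
\|(T-\xi)^{-1}-\mathcal W(T_\infty-\xi)^{-1}\mathcal W^\dagger\|\to0 \tag{20}
$$

locally uniformly away from the spectrum of $T_\infty$. The Riesz projections therefore converge in norm. Nonreal eigenvalues of $T_\infty$ have finite multiplicity and persist, which proves the instability statement.

Now assume the second hypothesis, and suppose that $T$ has a nonreal spectral point $\xi$. Since $T^\dagger=\sigma_3T\sigma_3$, after conjugating $\xi$ if necessary there are unit vectors $v_k$ with $(T-\xi)v_k\to0$. Pairing with $\sigma_3v_k$ and taking imaginary parts gives

$$
\langle v_k,\sigma_3v_k\rangle\to0,\qquad\text{and hence}\qquad\langle v_k,(\mathcal H+\mathcal B)v_k\rangle\to0 . \tag{21}
$$

Thus $\langle v_k,\mathcal Hv_k\rangle\le C$. At least half the weight of $v_k$ then lies in the spectral subspace $\mathcal H\le C_1$, for a fixed $C_1$. Projecting the equation onto this subspace gives $|\xi|\le C$. By (20), $\xi$ is within $o(1)$ of an eigenvalue $\xi_0$ of $T_\infty$.

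If $\xi_0\ne0$, the form $\sigma_3$ is definite on its eigenspace. Indeed, either $\xi_0$ is a simple real eigenvalue, or its eigenspace lies in one of the two components. Convergence of the Riesz projections places $v_k$, for large $k$, within $o(1)$ of the image of this eigenspace under $\mathcal W$. This contradicts (21).

If $\xi_0=0$, the Riesz projection has rank two. Phase invariance supplies an exact zero eigenvalue of $T$, which leaves no room for the pair $\xi,\xi^*$. ∎

Below, "stable" means $\Lambda_{1,2}>0$. By Theorem 2, this gives spectral stability apart from the listed resonances.

## VI. LARGE AND ZERO EFFECTIVE QUADRATIC ZEEMAN SHIFT

We first record what (18) and (19) say about $P$ and $E_\pm$.

For $P$ we have $\tau^2-4\Delta=(1-2p)^2+4r^2(1-4p)$. This vanishes at

$$
p_\pm=\tfrac12\left[1+4r^2\pm2|r|\sqrt{1+4r^2}\right],
$$

where $\frac14<p_-<\frac12$ and $p_+>\frac12+r^2$. Hence $P$ is stable for $-r^2/2<p<p_-$ and unstable outside the closure of this interval.

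On $E_\pm$, both $\kappa$ and $m-U$ have the sign $\pm$, so $\Lambda_2>0$. The branch with $q\kappa<0$ also has $\Lambda_1>0$ and is always stable.

The branch with $q\kappa>0$ has $\cos\alpha<0$, and it starts from its band with $\Lambda_1=a_\pm^2>0$. Its $\Lambda_1$ can vanish only if $\lambda+t=0$. This requires

$$
\eta U\cos\alpha=-h^2/2q,\qquad z_0=rz_e. \tag{22}
$$

### A. The case $q\eta<0$

This includes the large-shift case of Ref. [6], where $\delta=0$ and $\eta<0$. There $q=\beta\Omega^2>0$ comes entirely from the Raman coupling. Any limits $q>0$ and $h\ne0$ are reached at $\delta=0$ with $\gamma^2\sim2\omega\ln\omega$, so $\epsilon$ is indeed large.

When $|h|$ and $|\eta|U$ are small compared with $q$, the soliton $E_-$ occupies mainly $|0\rangle$. The soliton $P$ occupies $|\pm1\rangle$ with odd parity. These have the features of the two families of Ref. [6].

The same gap, $\nu>a_+$, always contains a third soliton, $E_+$. In this regime it occupies mainly $|\pm1\rangle$ with even parity. Since (22) cannot hold with $q\eta<0$ and $\cos\alpha<0$, both $E_-$ and $E_+$ are stable throughout.

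At $\nu=h^2/2|q\eta|$, the pair $B_\pm$ branches off $P$, and $P$ is unstable for all larger $\nu$. Symmetry breaking therefore does not require $\epsilon=0$. The pair exists for all $y>0$ if $|r|\le1$. If $|r|>1$, it merges with an even family at $y=2r^2/(r^2-1)$.

By (19), $B_\pm$ are stable just above their threshold. They do not remain so. At $y=1+r^2/2$,

$$
\tau^2-4\Delta=-2r^6+\tfrac9{16}r^8 ,
$$

so every $0<|r|\le1$ has a window of oscillatory instability.

### B. The case $q\eta>0$

This includes the zero-shift case of Ref. [6], where $\delta=-\gamma^2/2$ and $\eta<0$. With $\gamma$ and $\Omega$ fixed, the limits are $q=-\gamma^2/2$ and $h=\sqrt2\,\Omega$.

By (11), the pair $B_\pm$ exists exactly when $|r|<1$ and

$$
\nu>\nu_B=\frac{h^2}{2q}+(1+\eta)\frac{h^2}{2q\eta}\,\frac{1+r^2}{1-r^2}. \tag{23}
$$

Here $y$ and $y+r^2$ are negative. Both brackets in (15) are then positive definite, so $B_\pm$ are stable wherever they exist. For small $r$ they occupy essentially one of $|1\rangle$ and $|-1\rangle$, like the symmetry-breaking solitons of Ref. [6].

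On the branch of $E_\pm$ with $q\kappa>0$, condition (22) can hold only if $|r|<1$ and $\nu=\nu_B$. Along this branch $|m-U|=|\kappa|+|\eta|U\to\infty$ as $\nu\to\infty$. Hence $\cos\alpha\to0$ and $\Lambda_1\to h^2-|qh|$, which is negative for $|r|<1$. Away from the threshold, this even soliton is therefore unstable exactly when $B_\pm$ exist.

Now take $q<0$, $|r|<1$ and $-1/8<\eta<0$, as for rubidium, in the gap $0<\nu<a_+$. Here $m<m_*$ and $0<p<1/4$. The fundamental solitons are exactly $P$, $E_-$ and, for $\nu>\nu_B$, the pair $B_\pm$.

The polar-like type of Ref. [6] thus consists of two inequivalent solitons. The odd one is stable across the gap, and the even one is unstable for $\nu>\nu_B$.

## VII. LATTICES OF ARBITRARY DEPTH

Fix $V$ and $\gamma$, and take $\mu$ in a gap of $H_s=-\frac12\partial_x^2-\frac V2\cos2x$. Let $\phi$ be a real even soliton of $(H_s-\mu)\phi+\phi^3=0$. Assume that it is nondegenerate, meaning that $H_s-\mu+3\phi^2$ is invertible.

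Take $(\Omega,\delta,\eta)=\varsigma\,(\Omega_1,\delta_1,\eta_1)$, and in this section set

$$
h=\sqrt2\,\Omega_1\!\int\phi^2\cos\gamma x,\qquad q=\delta_1\!\int\phi^2,\qquad k=\eta_1\!\int\phi^4 .
$$

**Theorem 3.** *Suppose that $hqk\ne0$. For small $\varsigma\ne0$, the solitons near the set $\{e^{i\gamma xF_z}\phi\,\zeta:|\zeta|=1\}$ are exactly the following:*

- *one odd and two even solitons;*
- *two more even solitons if $|k|^{2/3}>|q/2|^{2/3}+|h|^{2/3}$;*
- *two symmetry-breaking solitons if $\dfrac{h^2-q^2}{h^2+q^2}<-\dfrac{h^2}{2qk}<1$.*

*Cases of equality in these conditions are excluded.*

*Proof.* Remove the factor $e^{i\gamma xF_z}$. At $\varsigma=0$, the functions $\phi\zeta$ form a five-sphere of critical points of the action.

The Hessian is $H_s-\mu+3\phi^2$ in one real direction and $H_s-\mu+\phi^2$ in the other five. Both operators are Fredholm because $\mu$ lies in a gap. By constancy of the Wronskian, the kernel of the second is spanned by $\phi$. The kernel of the Hessian is therefore the tangent space of the sphere.

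Lyapunov-Schmidt reduction [19] identifies the nearby solitons with the critical points of a function on $\mathbb{CP}^2$. Up to an additive constant, this function is

$$
\varsigma\left[\zeta^\dagger A\zeta-\tfrac k2|S(\zeta)|^2\right]+O(\varsigma^2)\quad\text{in }C^2 .
$$

The critical points of the bracket solve $(A-\lambda)\zeta=kS\,\Sigma\zeta^*$. Section IV B applies with $U=1$, $\eta$ replaced by $k$, and $\lambda$ free. It gives the odd point, and (11) gives the condition for the symmetry-breaking pair.

The even points correspond to the real roots $\kappa$ of

$$
\frac{q^2}{4(\kappa+k)^2}+\frac{h^2}{\kappa^2}=1.
$$

Two roots always lie outside the poles. Two lie between them under the stated astroid condition.

The Hessian on $\mathbb{CP}^2$ is $2(K_+\oplus K_-)$, given by (13)–(15) with $\eta U\to k$ and $m-U\to\kappa+k$. It is singular only in the excluded cases of equality. The critical points therefore persist, no others appear, and local uniqueness gives their parities. ∎

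## VIII. CONCLUSION

In a deep lattice, the fundamental gap solitons of the spin-orbit-coupled spin-1 BEC form seven families, with explicit thresholds and stability conditions. The list contains counterparts of the solitons of Ref. [6]. It adds a third symmetric soliton above the three lowest bands, a further even pair, and symmetry breaking at a large effective quadratic Zeeman shift. Theorem 1(ii) also constructs the higher-order modes anticipated there.

The theorems are asymptotic. We give no explicit bound on the required depth or coupling, so they do not decide the particular point $V=3$, $\Omega=1$ studied in Ref. [6]. The stability proved here is spectral and concerns fundamental solitons. Nonlinear stability and the stability of higher-order modes are not treated.
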